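\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{rem}[teo]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\lto}{\longrightarrow}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Lie}{\operatorname{Lie}}

\title{A local argument for o-minimal flows on abelian varieties.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi\colon \CC^n \lto A$ uniformise a complex abelian variety. Ullmo and
Yafaev described the Zariski closure of $\pi(X)$ for $X$ unbounded and
definable in an o-minimal extension of $\RR_{an}$. We give a short proof which
uses no fundamental domain and needs $\pi$ to be definable only near the origin.
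Passing to Taylor coefficients then removes the hypothesis on $\RR_{an}$.
\end{abstract}

\maketitle

\section{Introduction.}

Throughout, $A=\CC^n/\Lambda$ is a complex abelian variety and
$\pi\colon\CC^n\lto A$ is the quotient map. Translates of abelian subvarieties
are called \emph{weakly special}. We write $\Lie(B)\subset\CC^n$ for the Lie
algebra of an abelian subvariety $B$, and $Zar$ for Zariski closure in $A$.
The starting point of the subject is a theorem of Ax \cite{Ax}.

\begin{teo}\label{ax}
If $Z\subset\CC^n$ is an irreducible algebraic subvariety, then $Zar(\pi(Z))$
is weakly special.
\end{teo}

Ullmo and Yafaev \cite{UY} replaced $Z$ by a definable set. Fix an o-minimal
structure $\cS$ over the real field (see \cite{VDD}). `Definable' will mean
definable in $\cS$ with parameters. By a \emph{manifold} we mean a non-empty
connected real analytic submanifold of $\CC^n=\RR^{2n}$; connectedness is
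implicit in \cite{UY} and is used in the proof there. The next three statements
correspond to Theorems 1.2, 1.3 and 1.4 of \cite{UY}.

\begin{teo}\label{t1}
Suppose that $\cS$ contains $\RR_{an}$. Let $X$ be an unbounded definable
manifold and $V=Zar(\pi(X))$. Then $V+B=V$ for some abelian subvariety $B$ of
positive dimension. In particular the weakly special subvarieties $P+B$, for
$P\in\pi(X)$, lie in $V$ and are Zariski dense in it.
\end{teo}

For the other two, assume as in \cite{UY} that $\cS$ contains $\RR_{an}$ and
admits \emph{analytic stratification}: each definable set is a finite disjoint
union of definable manifolds, called strata. The structures $\RR_{an}$ and
$\RR_{an,exp}$ have this property \cite{DM}. For definable $X$, the set
$Zar(\pi(\{x\in X:|x|\geq R\}))$ is independent of $R$ once $R$ is large. It is
the \emph{essential Zariski closure} $Zaress(\pi(X))$.

\begin{teo}\label{t2}
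Let $X$ be an unbounded definable set. Every point of $Zaress(\pi(X))$ lies on
a positive dimensional weakly special subvariety contained in $Zaress(\pi(X))$.
This applies to $\pi(x)$ for all $x\in X$ outside a bounded set.
\end{teo}

\begin{teo}\label{t3}
Let $X$ be an unbounded definable set with strata $X_1,\dots,X_k$.
\begin{enumerate}
\item If some $X_i$ has unbounded image in $\CC^n/\Lie(B)$ for every abelian
subvariety $B\neq A$, then $Zaress(\pi(X))=A$.
\item If the image of each unbounded $X_i$ in each $\CC^n/\Lie(B)$ is either
unbounded or a point, then the components of $Zaress(\pi(X))$ are weakly special.
\end{enumerate}
\end{teo}

These two statements correct the wording of \cite{UY}, where no bounded set is
excluded in the first, and the hypothesis of the second is placed on $X$ rather
than on its strata. Remark \ref{examples} shows that corrections are needed.

The proof in \cite{UY} combines the Pila--Wilkie theorem \cite{PW} with theorem
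\ref{ax}. The simplest earlier proof known to us is that of Peterzil and
Starchenko \cite{PS}, which needs neither. They take an open set $F$ with
$F+\Lambda=\CC^n$ on which $\pi$ is definable, and form the set of vectors $v$
such that $\emptyset\neq (v+X)\cap F\subset\pi^{-1}(V)$. They show that this set
maps into the stabiliser of $V$, and cover $X$ by the translates of $F$ coming
from its lattice points.

Our strategy is to read off the point $\pi(x)$, up to the stabiliser of $V$,
from the germ of $X-x$ at the origin. Thus $\pi$ itself is definable on $X$
modulo the stabiliser. Now reduction modulo $\ZZ$ cannot be definable on a
half-line, so $X$ is bounded modulo the Lie algebra of the stabiliser.

The detection of the stabiliser by analytic continuation is taken from
\cite[Claim 3.2]{PS}, and the boundedness statement, corollary \ref{bounded}
below, is the abelian case of \cite[Proposition 3.5]{PS}. That argument is
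already short, and it also treats non-compact groups. Our saving is in
ingredients more than in length. The domain $F$, the set of translation vectors
and the covering of $X$ by lattice translates disappear. The definability of
$\pi$, on which both earlier proofs rest, is needed only near $0$. Even there it
is just a convenience, as the following result shows.

\begin{teo}\label{t4}
Theorems \ref{t1}, \ref{t2} and \ref{t3} remain true if $\cS$ is not assumed to
contain $\RR_{an}$.
\end{teo}

We have not found this in the literature. Note that an o-minimal structure
cannot always be enlarged to one containing $\RR_{an}$ \cite{LG}. As an
application we obtain theorem \ref{ax} using only semialgebraic sets, whereas
its proof in \cite{PS} needs the o-minimality of $\RR_{an}$.

The idea of locating a point of $V$ by translation invariant data is classical.
It appears with jets in the proof of the Bloch--Ochiai theorem \cite{Oc}, and
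with differences of points in \cite[Lemma 3.1]{Zh}, which is used in \cite{UY}.
We use no result from the papers just discussed. Section \ref{jets} is needed
only for theorems \ref{ax} and \ref{t4}.

\section{Proof of theorem \ref{t1}.}\label{main}

Embed $A$ in $\PP^N(\CC)$, and view the latter as a compact real algebraic
submanifold of a Euclidean space. Then $A$, its subvarieties and its group law
are semialgebraic, hence definable.

Let $X$ be a definable manifold and $V=Zar(\pi(X))$. Put
$$
S=\{s\in A: s+V\subset V\}=\bigcap_{v\in V}(V-v).
$$
For $s\in S$ the chain $V\supset s+V\supset 2s+V\supset\cdots$ is eventually
constant, so $s+V=V$. Hence $S$ is the stabiliser of $V$, an algebraic subgroup
of $A$. Let $B$ be its neutral component.

The preimage under $\pi$ of a Zariski closed set is analytic. As $X$ is
connected, the identity theorem gives
\begin{equation}\label{identity}
Zar(\pi(\Omega))=V \quad\text{for every non-empty open } \Omega\subset X.
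\end{equation}

\subsection{A definable set.}

Consider the graph of $\pi$ on $X$, taken modulo $S$:
$$
\Sigma=\{(x,a)\in X\times A: a-\pi(x)\in S\}.
$$

\begin{lem}\label{local}
Let $\epsilon>0$. A pair $(x,a)\in X\times A$ belongs to $\Sigma$ if and only if
\begin{equation}\label{germ}
a+\pi(y-x)\in V\quad\text{for all } y\in X \text{ with } |y-x|<\epsilon.
\end{equation}
In particular, $\Sigma$ is definable if $\cS$ contains $\RR_{an}$.
\end{lem}

\begin{proof}
Put $s=a-\pi(x)$. Condition (\ref{germ}) says that $s+\pi(\Omega)\subset V$ for
an open neighbourhood $\Omega$ of $x$ in $X$. By (\ref{identity}) this means
$s+V\subset V$. For the last assertion, (\ref{germ}) involves $\pi$ only on the
ball $|z|<\epsilon$, where it is definable in $\RR_{an}$.
\end{proof}

\subsection{Boundedness.}

The next statement holds for any $\cS$. In this section it is applied with $Y=X$.

\begin{prop}\label{line}
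Let $Y\subset X$ be such that $\Sigma\cap(Y\times A)$ is definable. Then $Y$ has
bounded image in $\CC^n/\Lie(B)$.
\end{prop}

\begin{proof}
The abelian variety $A/S$ is the quotient of $\CC^n/\Lie(B)$ by a lattice. Let
$\ell\colon\CC^n\lto\RR$ be one of the coordinates with respect to a basis of
this lattice. It suffices to bound $\ell(Y)$. The form $\ell$ induces a
continuous homomorphism $\chi\colon A\lto\RR/\ZZ$ which vanishes on $S$.

Cover the compact set $A$ by finitely many balls $U$, so small that
$\chi(U)\neq\RR/\ZZ$. Each of the sets
$$
E_U=\{\ell(x): x\in Y,\ (x,a)\in\Sigma \text{ for some } a\in U\}\subset\RR
$$
is definable, hence a finite union of points and intervals. Its image in
$\RR/\ZZ$ lies in $\chi(U)$, so it contains no half-line. It is therefore
bounded. Since $(x,\pi(x))\in\Sigma$, the $E_U$ cover $\ell(Y)$.
\end{proof}

Together with lemma \ref{local}, this proves:

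\begin{cor}\label{bounded}
If $\cS$ contains $\RR_{an}$, then $X$ has bounded image in $\CC^n/\Lie(B)$.
\end{cor}

If $X$ is unbounded, it follows that $B\neq 0$. Since $V+B=V$, theorem \ref{t1}
is proved.

\section{Strata and the essential closure.}

The following observation is from \cite[Section 3]{UY}; we include its proof.

\begin{prop}\label{strata}
Let $X$ be the union of definable manifolds $X_1,\dots,X_k$ and put
$V_i=Zar(\pi(X_i))$. For all large $R$,
$$
Zar(\pi(\{x\in X:|x|\geq R\}))=\bigcup_{X_i\ \mathrm{unbounded}}V_i .
$$
\end{prop}

\begin{proof}
For large $R$, the set $\{x\in X:|x|\geq R\}$ misses every bounded $X_i$. It
contains a non-empty open subset of every unbounded $X_i$. Now apply
(\ref{identity}).
\end{proof}

\section{Definability without restricted analytic functions.}\label{jets}

We keep the notation of section \ref{main}, with $\cS$ arbitrary. The point is
that (\ref{germ}) can be tested on derivatives at $y=x$, where $\pi$ contributes
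only constants.

\begin{prop}\label{taylor}
There is a dense subset $Y$ of $X$ such that $\Sigma\cap(Y\times A)$ is definable.
\end{prop}

\begin{proof}
Let $\cR$ be the $\CC$-algebra of definable real analytic functions $X\lto\CC$.
Projecting the standard basis of $\RR^{2n}$ orthogonally to the tangent spaces
of $X$ gives analytic vector fields $\xi_1,\dots,\xi_{2n}$ on $X$. Tangent spaces
and derivatives are given by first order formulas, so the $\xi_i$ are definable
and preserve $\cR$. They span every tangent space. Hence an analytic germ $g$ on
$X$ at $x$ is zero if and only if $(Dg)(x)=0$ for every product $D$ of the
$\xi_i$, the empty product included.

The subvariety $\{(a,b)\in A\times A:a+b\in V\}$ of $\PP^N\times\PP^N$ is cut out
by finitely many bihomogeneous polynomials $F_j$. Replacing them by their
products with monomials, we may assume that they all have the same degree $d$ in
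$a$. Let $\Theta$ be a holomorphic lift of $\pi$ to $\CC^{N+1}\setminus\{0\}$
near the origin, and write
$$
F_j(a,\Theta(z))=\sum_{|\mu|=d}g_{j,\mu}(z)\,a^\mu .
$$
By lemma \ref{local}, $(x,a)\in\Sigma$ if and only if each function
$y\mapsto F_j(a,\Theta(y-x))$ vanishes on $X$ near $x$. This amounts to
\begin{equation}\label{system}
\sum_{|\mu|=d}c_{j,D,\mu}(x)\,a^\mu=0\quad\text{for all } j \text{ and } D,
\end{equation}
where $c_{j,D,\mu}(x)$ is the value at $y=x$ of $D$ applied to
$y\mapsto g_{j,\mu}(y-x)$. By the chain rule and induction on the length of $D$,
the resulting function of $y$ is a finite sum
$$
\sum_\alpha(\partial^\alpha g_{j,\mu})(y-x)\,h_{D,\alpha}(y),
\qquad h_{D,\alpha}\in\cR,
$$
with $\partial^\alpha$ denoting partial derivatives on $\RR^{2n}$. Setting $y=x$
shows that $c_{j,D,\mu}\in\cR$.

Arrange the $c_{j,D,\mu}$ in a matrix with rows $(j,D)$ and columns $\mu$. There
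are finitely many columns, so there is a largest $r$ for which some $r\times r$
minor $\Delta$ is not identically zero (take $\Delta=1$ if $r=0$). The set
$Y=\{x\in X:\Delta(x)\neq0\}$ is definable, and dense by the identity theorem.
At a point of $Y$ the matrix has rank $r$, and the $r$ rows used in $\Delta$
span all the others. Over $Y$, the system (\ref{system}) therefore reduces to
$r$ fixed equations with coefficients in $\cR$.
\end{proof}

\section{Proof of the remaining theorems.}

\begin{proof}[Proof of theorem \ref{t2}]
By proposition \ref{strata}, $Zaress(\pi(X))$ is the union of the $V_i$ with
$X_i$ unbounded. It contains $\pi(x)$ for every $x\in X$ outside the bounded
strata. By theorem \ref{t1}, each of these $V_i$ is stable under a positive
dimensional abelian subvariety.
\end{proof}

\begin{proof}[Proof of theorem \ref{t3}]
Let $B_i$ be the neutral component of the stabiliser of $V_i$. By corollary
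\ref{bounded}, $X_i$ has bounded image in $\CC^n/\Lie(B_i)$.

In case (1) this forces $B_i=A$, so $V_i=A$. If $A\neq0$ then $X_i$ is
unbounded (take $B=0$), and proposition \ref{strata} applies.

In case (2), let $X_i$ be unbounded. Its image in $\CC^n/\Lie(B_i)$ must be a
point. Thus $V_i\subset P+B_i$ for any $P\in\pi(X_i)$, with equality because
$B_i$ stabilises $V_i$. By proposition \ref{strata}, the components of
$Zaress(\pi(X))$ are among these $V_i$.
\end{proof}

\begin{proof}[Proof of theorem \ref{t4}]
The hypothesis on $\RR_{an}$ entered only through corollary \ref{bounded}. For
arbitrary $\cS$, propositions \ref{taylor} and \ref{line} give a dense subset of
$X$ with bounded image in $\CC^n/\Lie(B)$. The image of $X$ is then bounded too.
\end{proof}

\begin{proof}[Proof of theorem \ref{ax}]
Take for $\cS$ the semialgebraic sets. The smooth locus $X$ of $Z$ is a
definable manifold, dense in $Z$ for the Euclidean topology, so
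$V=Zar(\pi(X))$ equals $Zar(\pi(Z))$. We have just seen that $X$, and hence $Z$,
has bounded image in $\CC^n/\Lie(B)$. A non-constant regular function on $Z$
omits only finitely many values, so this image is a point. As above, $V$ is a
translate of $B$.
\end{proof}

\begin{rem}\label{examples}
\rm
Let $A=A_1\times A_2$ with $A_1$, $A_2$ simple non-isogenous abelian surfaces,
and let $\cS=\RR_{an}$.

Take $X=\Lie(A_1)\cup\{z\}$ with $\pi(z)\notin A_1$. Then $Zaress(\pi(X))=A_1$
does not contain $\pi(z)$. So a bounded set has to be excluded in theorem
\ref{t2}.

Theorem 1.4 of \cite{UY} assumes that the projections of $X$ to the $\Lie(B)$
are unbounded. We read this with $B\neq0$ and with projections orthogonal for a
polarisation. It then says that $X$ has unbounded image in $\CC^n/\Lie(B)$ for
all $B\neq A$. When $X$ is a manifold, theorem \ref{t3} gives the conclusion
stated there. For general $X$ that conclusion can fail. Choose irreducible
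curves $C_i\subset A_i$ and small definable discs $D_i\subset\Lie(A_i)$ lying
over them, and put
$$
X=(\Lie(A_1)\times D_2)\cup(D_1\times\Lie(A_2)).
$$
The only proper abelian subvarieties of $A$ are $0$, $A_1$ and $A_2$, so the
hypothesis holds. However, the components of $Zaress(\pi(X))$ are
$A_1\times C_2$ and $C_1\times A_2$. They have dimension $3$ and so are not
weakly special.
\end{rem}

\end{document}
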